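\documentclass[pra,preprint,eqsecnum,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Local Hidden Variables for Quantum Teleportation: The Exact Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine exactly when the standard teleportation of a spin-1/2 state has a local-hidden-variable model. For any state of the shared pair, the protocol multiplies the components of the input Bloch vector by three numbers $v_x,v_y,v_z$. We prove that the output statistics, for all inputs and all generalized measurements, has a local model if and only if $v_i^2+v_l^2\le1$ for every pair of axes. The model is explicit and uses four shared random bits. For a Bell-diagonal pair it also reproduces the joint statistics with the result of the Bell measurement. For Werner states the threshold is therefore the visibility $1/\sqrt2$, or a fidelity of about $0.854$. This lies strictly above the locality threshold of the shared state itself, and disproves a conjecture of \.Zukowski. We also find the least error that a local model can make on the ideal protocol: it is $(\sqrt2-1)/4$ in total variation.
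\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

In the standard teleportation (TP) protocol \cite{bennett}, a sender holds a spin-1/2 particle 1 in an arbitrary state and shares a pair of particles 2 and 3, the {\em resource}, with a distant receiver. She measures 1 and 2 in the Bell basis and transmits the two-bit result. The receiver then applies one of four rotations to particle 3. If the resource is a singlet, particle 3 ends up in the initial state of particle 1. Other resources give a noisy copy.

It is natural to ask whether a local-hidden-variable model (LHVM) can account for this process. Kalev, Rivera and Mello \cite{krm} gave a no-go theorem for the ideal protocol. They showed that conditioning the hidden-variable (HV) density on the sender's result does not produce the density assigned to the projected quantum state. Their argument splits the HV into one part per particle, an assumption whose removal they left open. It concerns unobservable densities, and does not say how much noise would make a LHVM possible.

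Observable obstructions were found by \.Zukowski \cite{zukowski}, Barrett \cite{barrett}, Clifton and Pope \cite{clifton}, and Ho, Bancal and Scarani \cite{ho}. These authors treat the input state as a setting in a Clauser-Horne-Shimony-Holt (CHSH) test \cite{chsh}. For a Werner resource of visibility $v$, this excludes a LHVM when $v>1/\sqrt2$. Such a test uses only two inputs and discards one of the sender's bits, so it need not be optimal. Indeed, \.Zukowski conjectured that TP has no LHVM whenever the resource has none. Clifton and Pope refuted the version of the conjecture restricted to CHSH-type inequalities, and pointed out that deciding the general version requires control of all Bell inequalities.

In the other direction, Barrett \cite{barrett} gave a LHVM for TP at $v=1/2$, with projective measurements on particle 3. Later progress came from models for the resource itself. Zhang and Chitambar \cite{zc} and Renner \cite{renner} reached $v=1/2$ for all positive-operator-valued measures (POVMs). Recently Zhang, Zang, Bai and Chen \cite{zzbc} showed, by a computer-assisted proof, that the Werner state is local for all POVMs exactly when $v\le1/K_G(3)$. Here $K_G(3)$ is the Grothendieck constant of order three, and $1/K_G(3)\approx0.692$ (see Ref.~\cite{porto} for the current bounds). To our knowledge this gives the best available LHVM for TP. No model for the resource alone can go further, so the interval $1/K_G(3)<v\le1/\sqrt2$ has remained undecided.

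We close this gap, and find the exact boundary for the output statistics of every two-spin resource. The new ingredient is a LHVM that is built for the Bell measurement and works for all inputs and all POVMs on particle 3. Its building blocks have precedents. Response functions of three random signs attached to orthogonal axes, including terms of the form $|y|+y$, appear in Ref.~\cite{renner}. Responses quadratic in such signs, and a shared random choice among several branches, are used in Ref.~\cite{zzbc}. In each branch of that model, one party simulates only projective measurements. Here both parties use nonlinear responses at once, chosen so that their nonlinear terms are orthogonal.

Section \ref{protocol} describes the process, proves the criterion and draws its consequences, including those for the densities of Ref.~\cite{krm}. Section \ref{error} finds the error of the best LHVM beyond the boundary, and Sec.~\ref{conclusions} discusses the scope of the results.

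\section{The standard protocol with an arbitrary resource and its HV models}
\label{protocol}

\subsection{The quantum-mechanical predictions}
\label{qm}

We label the result of the Bell measurement by the eigenvalues $t_i=\pm1$ of the commuting operators $-\sigma_{1i}\sigma_{2i}$, $i=x,y,z$. They satisfy $t_xt_yt_z=1$. Thus $\bm t$ takes four values, any two of its components determine the third, and
\begin{equation}
\sum_{\bm t}t_i=0,\qquad \sum_{\bm t}t_it_l=4\delta_{il}.
\label{orth}
\end{equation}
The Bell projectors are $\frac14(1-\sum_it_i\sigma_{1i}\sigma_{2i})$. We write $\bm t\circ\bm n=(t_xn_x,t_yn_y,t_zn_z)$ for the componentwise product. The receiver's correction is the rotation $\bm n\mapsto\bm t\circ\bm n$.

Particle 1 has Bloch vector $\bm n$, with $|\bm n|\le1$. The resource is any density matrix of particles 2 and 3, specified by
\begin{equation}
a_i=\langle\sigma_{2i}\rangle,\qquad b_i=\langle\sigma_{3i}\rangle,\qquad
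V_{il}=-\langle\sigma_{2i}\sigma_{3l}\rangle .
\end{equation}
We put $v_i=V_{ii}$. The resource is {\em Bell-diagonal} if it is a mixture of the four Bell states, i.e., if $\bm a=\bm b=0$ and $V$ is diagonal. A {\em Werner state} has in addition $v_x=v_y=v_z=v$, and $v=1$ is the singlet.

A measurement $M$ on particle 3 is a finite POVM with elements $w_j(1+\bm c_j\cdot\bm\sigma_3)$, where
\begin{equation}
w_j>0,\qquad|\bm c_j|\le1,\qquad\sum_jw_j=1,\qquad\sum_jw_j\bm c_j=0 .
\label{povm}
\end{equation}
A {\em spin measurement} along the unit vector $\bm c$ has $j=\pm1$, $w_j=1/2$ and $\bm c_j=j\bm c$.

Averaging the Bell projector over the state of particle 1 gives $\frac14[1-(\bm t\circ\bm n)\cdot\bm\sigma_2]$. The {\em joint statistics} of the two measurements is therefore
\begin{equation}
P(\bm t,j|\bm n,M)=\frac{w_j}{4}\left[1+\bm b\cdot\bm c_j+(\bm t\circ\bm n)\cdot(V\bm c_j-\bm a)\right].
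\label{P}
\end{equation}
Correcting particle 3 and then measuring $M$ is equivalent to measuring the rotated POVM $M^{\bm t}$, whose vectors are $\bm t\circ\bm c_j$. The {\em output statistics} of the completed protocol is thus
\begin{equation}
Q(j|\bm n,M)=\sum_{\bm t}P(\bm t,j|\bm n,M^{\bm t}).
\label{Qdef}
\end{equation}
From Eqs.~(\ref{orth}) and (\ref{P}) we obtain, for every resource,
\begin{equation}
Q(j|\bm n,M)=w_j\left[1+(\bm v\circ\bm n)\cdot\bm c_j\right].
\label{Q}
\end{equation}
The teleported state has Bloch vector $\bm v\circ\bm n$, and the fidelity averaged over pure inputs is
\begin{equation}
F=\frac12+\frac{v_x+v_y+v_z}{6}.
\label{F}
\end{equation}

\subsection{LHVMs for the protocol}
\label{lhvm}

A LHVM consists of the following.

a) A probability density $\rho(\lambda)$ on an arbitrary space. It may depend on the resource, but not on $\bm n$ or $M$, which are chosen after the resource has been distributed.

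b) Response functions $\Pi(\bm t|\bm n,\lambda)$ for the pair 1-2 and $C(j|M,\lambda)$ for particle 3. These are probability distributions over $\bm t$ and $j$, respectively.

The model predicts
\begin{equation}
P_{HV}(\bm t,j|\bm n,M)=\int\Pi(\bm t|\bm n,\lambda)\,C(j|M,\lambda)\,\rho(\lambda)\,d\lambda ,
\label{PHV}
\end{equation}
and its output statistics $Q_{HV}$ is defined from $P_{HV}$ by Eq.~(\ref{Qdef}). As in Ref.~\cite{krm}, the transmitted bits serve to orient the receiver's apparatus. Some such restriction is essential: if $C$ may depend on $\bm t$ in an arbitrary way, even ideal TP can be simulated \cite{tb,rtq,ho}.

This class contains the models of Ref.~\cite{krm}, which have a density $\rho_{\bm n}(\lambda_1)\rho(\lambda_2,\lambda_3)$. To see this, take $\lambda=(\lambda_2,\lambda_3)$ and absorb the integral over $\lambda_1$ into $\Pi$.

{\bf Theorem 1.} {\em For any resource, the following statements are equivalent.}

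(i) {\em For every pair of axes $i\ne l$,}
\begin{equation}
v_i^2+v_l^2\le1 .
\label{criterion}
\end{equation}

(ii) {\em A LHVM reproduces $Q$ for the inputs $\bm n=\bm e_x,\bm e_y,\bm e_z$ and all spin measurements.}

(iii) {\em A LHVM in which $\lambda$ takes sixteen equally likely values reproduces $Q$ for all inputs and all POVMs.}

{\em For a Bell-diagonal resource, the same holds with $P$ in place of $Q$.}

Clearly (iii) implies (ii), and a model for $P$ is also one for $Q$. We first show that (ii) implies (i), and then construct the model in (iii).

\subsubsection{The condition is necessary}

This part is the CHSH argument of Refs.~\cite{zukowski,barrett,clifton,ho}, symmetrized so that it involves only the output. Fix $i\ne l$ and an angle $\phi$, and define
\begin{equation}
\bm c_{\kappa\kappa'}=\kappa\cos\phi\;\bm e_i+\kappa'\sin\phi\;\bm e_l,\qquad\kappa,\kappa'=\pm1 .
\end{equation}
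Let $E(\bm n,\bm c)=\sum_jj\,Q(j|\bm n,\bm c)$ be the mean output spin along $\bm c$, and let
\begin{equation}
S=\frac12\sum_{\kappa,\kappa'}\left[\kappa E(\bm e_i,\bm c_{\kappa\kappa'})+\kappa'E(\bm e_l,\bm c_{\kappa\kappa'})\right].
\end{equation}
Equation (\ref{Q}) gives $S=2(v_i\cos\phi+v_l\sin\phi)$, which equals $2\sqrt{v_i^2+v_l^2}$ for a suitable $\phi$.

Now insert Eq.~(\ref{Qdef}) and, for each $\bm t$, relabel $\kappa\to t_i\kappa$, $\kappa'\to t_l\kappa'$. For any joint statistics, quantum or not, this gives
\begin{equation}
S=\frac12\sum_{\kappa,\kappa'}\sum_{\bm t,j}j\left[\kappa\,t_iP(\bm t,j|\bm e_i,\bm c_{\kappa\kappa'})+\kappa'\,t_lP(\bm t,j|\bm e_l,\bm c_{\kappa\kappa'})\right].
\label{S}
\end{equation}
In a LHVM, the numbers $\alpha=\sum_{\bm t}t_i\Pi(\bm t|\bm e_i,\lambda)$, $\alpha'=\sum_{\bm t}t_l\Pi(\bm t|\bm e_l,\lambda)$ and $\sum_jj\,C(j|\bm c,\lambda)$ all lie in $[-1,1]$. Hence
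\begin{equation}
S_{HV}\le\int\left(|\alpha+\alpha'|+|\alpha-\alpha'|\right)\rho(\lambda)\,d\lambda\le2 .
\label{SHV}
\end{equation}
This proves that (ii) implies (i).

\subsubsection{The response function for the pair 1-2}

Our HV is
\begin{equation}
\lambda=(\bm s,\omega),\qquad\bm s\in\{-1,1\}^3,\qquad\omega\in\{x,y\},
\end{equation}
with all sixteen values equally likely. The sender will correlate two components of $\bm t$ with the corresponding signs $s_i$, the third component being then fixed. We first choose the probability $q_i$ that axis $i$ is the one left out:
\begin{equation}
q_x=\min\{\tfrac12,1-|n_x|\},\qquad q_y=\min\{\tfrac12,1-|n_y|\},\qquad q_z=1-q_x-q_y .
\end{equation}
These numbers lie in $[0,1)$, and they satisfy
\begin{equation}
|n_i|\le1-q_i .
\end{equation}
For $i=x,y$ this is immediate. For $i=z$, the quantity $1-q_z$ equals one of $1$, $\frac32-|n_x|$, $\frac32-|n_y|$ or $2-|n_x|-|n_y|$. Each is at least $|n_z|$, because two of the $|n_i|$ add up to at most $\sqrt2<\frac32$, and all three to at most $\sqrt3<2$.

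It follows that $m_i=n_i/(1-q_i)$ lies in $[-1,1]$. For each pair of axes,
\begin{equation}
\Pi_{il}(\bm t|\bm s)=\frac14(1+t_im_is_i)(1+t_lm_ls_l)
\label{Pipair}
\end{equation}
is then a probability distribution over the four values of $\bm t$. Since $q_x,q_y\le\frac12$, we may define
\begin{subequations}
\label{Pi}
\begin{eqnarray}
\Pi(\bm t|\bm n,\bm s,x)&=&2q_y\,\Pi_{xz}+(1-2q_y)\,\Pi_{xy},\\
\Pi(\bm t|\bm n,\bm s,y)&=&2q_x\,\Pi_{yz}+(1-2q_x)\,\Pi_{xy}.
\end{eqnarray}
\end{subequations}
We shall use two properties of this rule. First, {\em the pair of axes always contains $\omega$}. Second, after averaging over $\omega$, the pairs $yz$, $xz$ and $xy$ have weights $q_x$, $q_y$ and $q_z$, so that {\em axis $i$ belongs to the pair with probability $1-q_i$}.

\subsubsection{The response function for particle 3}

It is convenient to work in slightly greater generality. Suppose that to each POVM $M$ we have assigned vectors $\bm r_j$ such that
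\begin{equation}
\sum_jw_j\bm r_j=0,\qquad|r_{ji}|+|r_{jl}|\le1\quad\mbox{for all $j$ and all $i\ne l$}.
\label{admissible}
\end{equation}
Given $\omega$, let $k$ and $l$ be the two other axes. Define
\begin{subequations}
\begin{eqnarray}
y_j(\bm s)&=&s_kr_{jk}+s_lr_{jl},\qquad\quad Y(\bm s)=\sum_jw_j|y_j(\bm s)|,\\
h_j&=&\max\{|r_{jk}|,|r_{jl}|\},\qquad\quad h=\sum_jw_jh_j .
\end{eqnarray}
\end{subequations}
The function $|y_j|=|r_{jk}+s_ks_lr_{jl}|$ is at most 1, depends on $\bm s$ only through $s_ks_l$, and has average $h_j$ over $\bm s$. Therefore $Y\le1$, and $Y$ has average $h$. We set
\begin{equation}
\theta(\bm s)=\frac{1-Y(\bm s)}{1-h}.
\end{equation}
If $h=1$, then $Y=1$ identically and we set $\theta=1$. In either case $\theta$ is nonnegative, depends only on $s_ks_l$, has average 1, and obeys $Y+(1-h)\theta=1$.

The response function is
\begin{equation}
C(j|M,\bm s,\omega)=w_j\Big[\,|y_j(\bm s)|+y_j(\bm s)+\theta(\bm s)\,(1-h_j+s_\omega r_{j\omega})\Big].
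\label{C}
\end{equation}
It is nonnegative, since $h_j+|r_{j\omega}|\le1$ by Eq.~(\ref{admissible}). In the sum over $j$ the terms linear in $\bm r_j$ cancel, leaving $Y+(1-h)\theta=1$. Thus $C$ is a probability distribution.

We can write $|y_j|=h_j+d_js_ks_l$ and $\theta=1+\eta\,s_ks_l$, with $d_j$ and $\eta$ independent of $\bm s$. Equation (\ref{C}) then becomes
\begin{equation}
C=w_j\Big\{1+\bm s\cdot\bm r_j+\big[d_j+\eta(1-h_j)\big]s_ks_l+\eta\,r_{j\omega}\,s_xs_ys_z\Big\}.
\label{Cexp}
\end{equation}
{\em The products $s_\omega s_k$ and $s_\omega s_l$ do not appear.} These are the only nonlinear terms that can occur in the sender's response (\ref{Pi}).

\subsubsection{The condition is sufficient}

Distinct products of the signs $s_i$ are orthogonal under the uniform average. Equations (\ref{Pipair}) and (\ref{Cexp}) therefore give, for either axis $k\ne\omega$,
\begin{equation}
\frac18\sum_{\bm s}\Pi_{\omega k}(\bm t|\bm s)\,C(j|M,\bm s,\omega)
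=\frac{w_j}{4}\left(1+t_\omega m_\omega r_{j\omega}+t_km_kr_{jk}\right).
\end{equation}
We now average over $\omega$ and over the pairs in Eq.~(\ref{Pi}). The term $t_im_ir_{ji}$ occurs with probability $1-q_i$, and $(1-q_i)m_i=n_i$. We have proved the following.

{\bf Lemma.} {\em For any assignment of vectors $\bm r_j$ obeying Eq.~(\ref{admissible}), the LHVM defined by Eqs.~(\ref{Pi}) and (\ref{C}) gives, for all $\bm n$ and $M$,}
\begin{equation}
P_{HV}(\bm t,j|\bm n,M)=\frac{w_j}{4}\left[1+(\bm t\circ\bm n)\cdot\bm r_j\right].
\label{lemma}
\end{equation}

Assume now (i) and take $\bm r_j=\bm v\circ\bm c_j$. The first condition in Eq.~(\ref{admissible}) follows from Eq.~(\ref{povm}). The second follows from the Cauchy-Schwarz inequality,
\begin{equation}
|v_ic_{ji}|+|v_lc_{jl}|\le\sqrt{v_i^2+v_l^2}\;|\bm c_j|\le1 .
\end{equation}
For a Bell-diagonal resource, Eq.~(\ref{lemma}) is then identical to Eq.~(\ref{P}). For any resource, inserting Eq.~(\ref{lemma}) into Eq.~(\ref{Qdef}) gives Eq.~(\ref{Q}). This completes the proof of Theorem 1.

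\subsection{Consequences}
\label{consequences}

\underline{Fidelity}. Adding the three inequalities (\ref{criterion}) gives $|\bm v|^2\le3/2$, and hence $v_x+v_y+v_z\le3/\sqrt2$. The Werner state with $v=1/\sqrt2$ attains this bound. By Eq.~(\ref{F}), {\em the highest fidelity of a quantum realization of the standard protocol that admits a LHVM is exactly}
\begin{equation}
F_*=\frac12+\frac1{2\sqrt2}\approx0.854 .
\end{equation}
Gisin's classical scheme \cite{gisin} has the larger average fidelity $0.87$. There is no conflict, since its output is not of the form (\ref{Q}) for any resource.

\underline{Nonlocal resources}. A two-spin state satisfies all CHSH inequalities if and only if the two largest eigenvalues of $V^TV$ add up to at most 1 \cite{horodecki}. For a Bell-diagonal state this is Eq.~(\ref{criterion}). Thus {\em TP with a Bell-diagonal resource has a LHVM if and only if the resource satisfies the CHSH inequalities}.

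Werner states are known to violate other Bell inequalities for $v>0.7056$ \cite{vertesi}, and in fact for all $v>1/K_G(3)$ \cite{agt}. In the interval $1/K_G(3)<v\le1/\sqrt2$ the resource therefore has no LHVM, while the full joint statistics of TP has one. This disproves \.Zukowski's conjecture.

There is also a counterexample that violates the CHSH inequality itself. If $\bm a=\bm b=0$, the Lemma with $\bm r_j=V\bm c_j$ reproduces $P$ whenever
\begin{equation}
|V^T(\bm e_i\pm\bm e_l)|^2\le1\qquad\mbox{for all $i\ne l$ and both signs}.
\label{general}
\end{equation}
Consider
\begin{equation}
V=\begin{pmatrix}3/5&1/10&0\\1/10&3/5&0\\0&0&3/4\end{pmatrix},
\end{equation}
whose eigenvalues are $3/4$, $7/10$ and $1/2$. It defines a density matrix with eigenvalues $59/80$, $11/80$, $9/80$ and $1/80$. The left side of Eq.~(\ref{general}) takes the values $0.98$, $0.5$ and $0.9325$, so TP has a LHVM. Yet $(3/4)^2+(7/10)^2=1.0525>1$.

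\underline{Response functions}. Our model can be put in the form required in Ref.~\cite{krm}, with one HV per particle and with deterministic responses that do not depend on the state. Let $\lambda_1$ consist of five independent bits: three signs $u_i$ with means $m_i$, and two bits $g_x$ and $g_y$ equal to 1 with probabilities $2q_y$ and $2q_x$. Let $\lambda_2=\lambda_3=(\bm s,\omega,\bm v,\xi)$, with $\xi$ uniform in $[0,1]$. The sender's apparatus selects the axes $\{\omega,z\}$ if $g_\omega=1$ and $\{x,y\}$ otherwise, and returns $t_i=u_is_i$ on those axes. The receiver's apparatus uses $\xi$ to sample Eq.~(\ref{C}). The input $\bm n$ then enters only through the density of $\lambda_1$.

\underline{HV densities}. The conflict between densities found in Ref.~\cite{krm} does not require splitting the HV. Let the resource be a Bell state, and let $G(\lambda)\in[0,1]$ be a state-independent response function for the projector onto that state of 2-3, on any HV space for the three particles. The initial density gives $\langle G\rangle=1$, so $G=1$ almost everywhere. Any density obtained from it by conditioning also gives $\langle G\rangle=1$. In the projected state, however, particle 2 is maximally mixed and uncorrelated with 3, so that $\langle G\rangle=1/4$. The two densities thus differ by at least $3/4$ in total variation.

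This is an instance of the known fact that a quantum measurement must disturb the HVs. The same happens in local toy theories \cite{hardy,spekkens}, so it does not by itself signal nonlocality. What locality requires is that conditioning should suffice for the {\em distant} particle, and our model achieves this. Take a Werner resource with $0<v\le1/\sqrt2$, and assign to the state of particle 3 with Bloch vector $v\bm n$ the density
\begin{equation}
\rho^{\rm out}_{\bm n}(\bm s,\omega)=\tfrac14\,\Pi\big((1,1,1)|\bm n,\bm s,\omega\big).
\end{equation}
By the Lemma, it is normalized and reproduces every measurement on that state. The $q_i$ depend only on the $|n_i|$, so Eqs.~(\ref{Pipair}) and (\ref{Pi}) give
\begin{equation}
\rho(\bm s,\omega|\bm t,\bm n)=\tfrac14\,\Pi(\bm t|\bm n,\bm s,\omega)
=\rho^{\rm out}_{\bm t\circ\bm n}(\bm s,\omega)=\rho^{\rm out}_{\bm n}(\bm t\circ\bm s,\omega).
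\end{equation}
The conditional density is thus the one assigned to the projected state of particle 3, whose Bloch vector is $v\,\bm t\circ\bm n$. The correction can be carried out on the HV itself, as $\bm s\mapsto\bm t\circ\bm s$.

\section{The error of the best LHVM beyond the boundary}
\label{error}

When no LHVM exists, we may ask how close one can come. We measure this by the worst-case total-variation distance,
\begin{equation}
\Delta=\inf_{\rm LHVM}\;\sup_{\bm n,M}\;\frac12\sum_{\bm t,j}\left|P(\bm t,j|\bm n,M)-P_{HV}(\bm t,j|\bm n,M)\right| .
\end{equation}

{\bf Theorem 2.} {\em Let the resource be Bell-diagonal, with $R=\max_{i\ne l}\sqrt{v_i^2+v_l^2}>1$. If $M$ ranges over spin measurements, then}
\begin{equation}
\Delta=\frac{R-1}{4}.
\end{equation}
{\em If $|v_x|=|v_y|=|v_z|$, the same value holds when $M$ ranges over all POVMs. In particular, for the ideal protocol $\Delta=(\sqrt2-1)/4\approx0.104$.}

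\subsection{The lower bound}

Equation (\ref{S}) contains eight expectation values of $\pm1$-valued functions, each with coefficient $\pm\frac12$. A model with worst-case error $\epsilon$ changes each of them by at most $2\epsilon$, and so changes $S$ by at most $8\epsilon$. The quantum value can be made equal to $2R$, while $S_{HV}\le2$. Hence $\epsilon\ge(R-1)/4$.

\subsection{A model that attains the bound}

Put $\delta=(R-1)/2$. We apply the Lemma with vectors $\bm r_j$ that differ from their quantum values by $\bm f_j=\bm v\circ\bm c_j-\bm r_j$. By the Cauchy-Schwarz inequality and Eq.~(\ref{orth}), the error is
\begin{equation}
\frac12\sum_{\bm t,j}\frac{w_j}{4}\left|(\bm t\circ\bm n)\cdot\bm f_j\right|
\le\frac12\Big(\sum_in_i^2\sum_jw_jf_{ji}^2\Big)^{1/2}.
\end{equation}
This is at most $\delta/2=(R-1)/4$, provided that the $\bm r_j$ obey Eq.~(\ref{admissible}) and
\begin{equation}
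\sum_jw_jf_{ji}^2\le\delta^2,\qquad i=x,y,z .
\label{budget}
\end{equation}

For a spin measurement along $\bm c$ we choose $\bm r_{\pm1}=\pm\bm r$, with
\begin{equation}
r_i={\rm sgn}(v_ic_i)\,\max\{0,|v_ic_i|-\delta\}.
\end{equation}
Then $|f_{ji}|\le\delta$, which gives Eq.~(\ref{budget}). If $r_i$ and $r_l$ are both nonzero, then $|r_i|+|r_l|\le R-2\delta=1$. If one of them vanishes, the sum is at most $\max_i|v_i|\le1$. So Eq.~(\ref{admissible}) holds.

Now let $|v_i|=v$ for all $i$, and let $M$ be any POVM. Define $\mu_i=(\sum_jw_jc_{ji}^2)^{1/2}$, so that $\sum_i\mu_i^2\le1$. We choose
\begin{equation}
r_{ji}={\rm sgn}(v_i)\,\gamma(\mu_i)\,c_{ji},\qquad\gamma(\mu)=\max\{0,v-\delta/\mu\},\qquad\gamma(0)=0 .
\label{gamma}
\end{equation}
These vectors depend only on the receiver's setting, and $\sum_jw_j\bm r_j=0$. The left side of Eq.~(\ref{budget}) equals $[v-\gamma(\mu_i)]^2\mu_i^2\le\delta^2$. Appendix \ref{app} shows that $\gamma(\mu_i)^2+\gamma(\mu_l)^2\le1$ for $i\ne l$, and the Cauchy-Schwarz inequality then gives Eq.~(\ref{admissible}). This proves Theorem 2.

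\section{Discussion and conclusions}
\label{conclusions}

We have replaced the no-go theorem of Ref.~\cite{krm} by a necessary and sufficient condition on observable quantities. {\em The output of the standard protocol has a LHVM exactly when $v_i^2+v_l^2\le1$ for all pairs of axes.} The impossibility half needs no splitting of the HV and no assumption about the density after the measurement. The model that proves the other half nevertheless has a split HV and deterministic, state-independent responses.

For Bell-diagonal resources, the result shows that the two-input CHSH test of Refs.~\cite{zukowski,barrett,clifton,ho} is optimal for detecting nonlocality in the protocol. Adding inputs, keeping both bits of the sender's result, or using generalized measurements on particle 3 cannot enlarge the set of resources detected. By Theorem 2, for Werner states and for the ideal protocol they do not even increase the distance $\Delta$ from the local models. An unrestricted Bell test on a Werner state behaves differently, since more settings do lower its threshold.

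Our statements concern one copy of the resource, an input uncorrelated with other systems, the Bell measurement on 1-2, and a single measurement on particle 3. With many copies measured jointly, every resource useful for TP is nonlocal \cite{cavalcanti}.

Two questions remain open. For resources that are not Bell-diagonal we have characterized the output statistics, but for the joint statistics we have only the necessary condition (\ref{criterion}) and, when $\bm a=\bm b=0$, the sufficient condition (\ref{general}). We also do not know whether some other fixed joint measurement on particles 1 and 2 can reveal the nonlocality of a Werner state with $v\le1/\sqrt2$.

\appendix

\section{A bound on the function $\gamma$}
\label{app}

Here $1/\sqrt2<v\le1$ and $\delta=(\sqrt2\,v-1)/2$. The function $\gamma$ of Eq.~(\ref{gamma}) is nondecreasing and takes values in $[0,1]$. Since $\mu_i^2+\mu_l^2\le1$, it is enough to show that
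\begin{equation}
\Gamma(\phi)=\gamma(\cos\phi)^2+\gamma(\sin\phi)^2\le1,\qquad0\le\phi\le\pi/4 .
\end{equation}
Define $\phi_0\in(0,\pi/4)$ by $\sin\phi_0=\delta/v$. For $\phi\le\phi_0$ the second term vanishes, so $\Gamma\le1$.

For $\phi_0\le\phi\le\pi/4$ we use the monotonic variable $p=1/(\sin\phi\cos\phi)$. We have $\sec^2\phi+\csc^2\phi=p^2$ and $\sec\phi+\csc\phi=\sqrt{p^2+2p}$, and therefore
\begin{equation}
\Gamma=2v^2-2v\delta\sqrt{p^2+2p}+\delta^2p^2 .
\end{equation}
The square root is concave, its second derivative being $-(p^2+2p)^{-3/2}$. Thus $\Gamma$ is convex in $p$ and takes its maximum at an endpoint. At $\phi_0$ we already know that $\Gamma\le1$. At $\pi/4$ we find $\Gamma=2(v-\sqrt2\,\delta)^2=1$.

\end{document}
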